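\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{parskip}
\usepackage[top=3cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\vvirg}{,\dots,}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakm}{\mathfrak{m}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
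\newtheorem{obser}[thm]{Observation}
\numberwithin{equation}{section}

\title{The Jacobian loci of Iterated Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iterated Matrix Multiplication, Jacobian loci, symmetry group, cyclic quiver, Frobenius splitting}
\subjclass[2020]{14B05; 13A35, 15A86, 16G20, 68Q17}

\begin{document}

\begin{abstract}
We describe the Jacobian loci of every order of the hypersurface $\trace(X_n\cdots X_1)=0$, for any number of square matrices of any size. We prove that they are reduced, characterize their irreducible components, give their dimensions in closed form and list the components of maximal dimension. Outside the degenerate cases, each of them has, up to scalars, the same symmetry group as the polynomial, and in characteristic zero each of them determines the polynomial.
\end{abstract}

\maketitle

\section{Introduction}

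For $q\times q$ matrices $X_1\vvirg X_n$, put $IMM^n_q=\trace(X_n\cdots X_1)$, and let $\calI mm^n_q$ be the affine hypersurface where this polynomial vanishes. For $0\le k\le n-1$, let $J_k$ be the ideal generated by the partial derivatives of order $k$ of $IMM^n_q$. Its zero set $\calW_k$ is the $k$-th \emph{Jacobian locus}, and consists of the points of multiplicity greater than $k$. Thus $\calW_0=\calI mm^n_q$, the singular locus is $\calW_1$, and $\calW_{n-1}=\{0\}$.

Iterated Matrix Multiplication is complete for algebraic branching programs, so its geometry is a natural place to look for obstructions to efficient computation. With this motivation, Gesmundo \cite{Ges} computed its symmetry group over $\mathbb{C}$ (see \cite{MNS} for later algorithmic developments) and studied two of its Jacobian loci. He determined the components and the dimension of $\calW_{n-2}$. He also identified the components of $\calW_1$ with the maximal orbits of $(n-1)$-nilpotent representations of a cyclic quiver, expressed the dimension of each through its ranks, and carried out the resulting optimization for $n\le3$ and for $q=2$.

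The closest subsequent work that we know of concerns a single equation $X_m\cdots X_1=0$. Pepin Lehalleur and Rim\'anyi \cite{PLR} found the codimension of its solution set and the number of components of maximal dimension. The same codimension is computed in \cite{CGZ} as a geometric rank. For $q\times q$ matrices it is
\[
c(m,q)=\frac{(m+1)q^2+r(m-r)}{2m},\qquad r=q\bmod m .
\]
On a Jacobian locus many products vanish at once, and they overlap around a cycle, so these results do not give its dimension.

We treat all $n$, $q$ and $k$. Our main result is the formula
\[
\codim\calW_k=
\begin{cases}
2\,c(n-1,q)&\text{if }k=1,\\[3pt]
\displaystyle\sum_{i=0}^{k}c\Bigl(\Bigl\lfloor\frac{n+i}{k+1}\Bigr\rfloor,q\Bigr)&\text{if }2\le k\le n-1.
\end{cases}
\]

In Section 2 we show that every $J_k$ is radical (Thm.~\ref{thm:radical}).

In Section 3 we extend the symmetry theorem of \cite{Ges} from the hypersurface to all the loci $\calW_k$ with $k\le n-2$, in any characteristic (Thm.~\ref{thm:symmetry}). In characteristic zero, each of them characterizes $IMM^n_q$ (Prop.~\ref{prop:torelli}).

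In Section 4 we characterize the irreducible components of $\calW_k$ in terms of coverings of a circle by arcs (Thm.~\ref{thm:components}). We do not give a closed formula for their total number.

In Section 5 we prove the dimension formula for $k=1$, and we show that the components of maximal dimension are counted by a Narayana number (Thm.~\ref{thm:sing}).

In Section 6 we prove the formula for $k\ge2$, which is the hardest part of the paper. Here the components of maximal dimension are products of those studied in \cite{PLR}, with exceptions only for $(n,k)=(5,2)$ (Thm.~\ref{thm:higher}).

\subsection*{Notation}
The field $\bbF$ is algebraically closed, of any characteristic, and $n\ge2$, $q\ge1$. As in \cite{Ges}, the $U_\alpha$ are $q$-dimensional spaces indexed modulo $n$, we view $X_\alpha$ in $A_\alpha=\Hom(U_\alpha,U_{\alpha+1})$, and $V^*=A_1\oplus\cdots\oplus A_n$. Let $R$ be the coordinate ring of $V^*$. The group $G=\prod_\alpha GL(U_\alpha)$ acts by change of bases. For integers $u\le v$ put
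\[
X_{u,v}=X_{v-1}\cdots X_u:U_u\to U_v,
\]
and let $I_{u,v}\subseteq R$ be generated by the entries of $X_{u,v}$. In particular $I_{u,u}=R$.

Write $x_+=\max(x,0)$, $T(x)=x(x+1)/2$ and
\[
B(m,q)=\sum_{t\ge1}(q-tm)_+=\sum_{x=0}^{q-1}\lfloor x/m\rfloor .
\]
This function is convex in $m$, and $c(m,q)=T(q)+B(m,q)$. Since $\binom e2=\sum_{t\ge1}(e-t)_+$, non-negative integers $e_1\vvirg e_m$ with sum $q$ satisfy
\begin{equation}\label{eq:balanced}
\sum_i\binom{e_i}2\ge B(m,q),\qquad
\sum_{j\le i}e_ie_j=T(q)+\sum_i\binom{e_i}2\ge c(m,q).
\end{equation}
Equality holds exactly when the $e_i$ are \emph{balanced}, meaning that any two differ by at most $1$.

\section{The equations of the Jacobian loci}

In this section we prove that the ideals $J_k$ are radical, by constructing one Frobenius splitting compatible with all of them.

\begin{obser}\label{obs:equations}
The polynomial $IMM^n_q$ is linear in each matrix. Differentiating with respect to one entry of each of $X_{\alpha_1}\vvirg X_{\alpha_k}$ leaves a product of one entry from each of the $k$ intervening matrix products, and every choice of entries occurs. Hence, for $k\ge1$,
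\[
J_k=\sum_{\alpha_1<\cdots<\alpha_k<\alpha_{k+1}=\alpha_1+n}\ \prod_{i=1}^kI_{\alpha_i+1,\alpha_{i+1}} .
\]
The ideals in each product involve disjoint sets of variables, so their product equals their intersection.
\end{obser}

The following stratification is known; compare \cite{PLR}.

\begin{obser}\label{obs:strata}
Let $1\le v-u\le n-1$. Stratify the zero set of $I_{u,v}$ by the numbers $e_\alpha=\rk X_{u,\alpha}-\rk X_{u,\alpha+1}$, $u\le\alpha<v$, whose sum is $q$. Once the earlier matrices are chosen, $X_\alpha$ must have a kernel of dimension $e_\alpha$ on the image of $X_{u,\alpha}$. This is an irreducible condition of codimension $e_\alpha(e_u+\cdots+e_\alpha)$. So each stratum is irreducible of codimension $T(q)+\sum\binom{e_\alpha}2$, and $\rk X_\alpha\le q-e_\alpha$ on it. In particular, the zero set has codimension $c(v-u,q)$.
\end{obser}

The next lemma follows from the construction of Zelevinsky and Lakshmibai--Magyar \cite{LM}, which we recall in the form we need.

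\begin{lemma}\label{lem:oneproduct}
If $1\le v-u\le n-1$, then $I_{u,v}$ is radical.
\end{lemma}
\begin{proof}
Put $m=v-u$ and divide $Z\in GL_{(m+1)q}$ into $q\times q$ blocks $Z_{ij}$. Let $Z^{[i,j]}$ be formed by the first $i$ block rows and $j$ block columns. Consider the conditions
\[
Z^{[i,m-i]}=0\quad(1\le i<m),\qquad \rk Z^{[m,m]}\le(m-1)q .
\]
Determinantal ideals are prime, so the minors expressing any one condition define the preimage of a Schubert variety of the flag variety. Scheme-theoretic intersections of Schubert varieties are reduced (\cite{Ram}; see \cite[Ch.~2]{BK}). Hence the conditions together define a reduced scheme.

Let $\calC$ be the affine space where $Z_{ij}=\mathrm{Id}$ for $i+j=m+2$ and $Z_{ij}=0$ for $i+j>m+2$. If $P$ is the group of invertible block lower triangular matrices, then multiplication $P\times\calC\to GL_{(m+1)q}$ is an open immersion, and our ideals of minors are invariant under left multiplication by $P$. So the conditions also define a reduced subscheme of $\calC$. There, the first conditions set the blocks with $i+j\le m$ to zero. After eliminating the $m-1$ identity blocks of $Z^{[m,m]}$, the remaining minors generate the ideal of entries of $Z_{1,m}Z_{2,m-1}\cdots Z_{m,1}$.
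\end{proof}

Suppose that $\bbF$ has characteristic $p>0$. We refer to \cite[Ch.~1]{BK} for the following facts. A \emph{splitting} is an additive map $\varphi:R\to R$ with $\varphi(f^pg)=f\varphi(g)$ and $\varphi(1)=1$. An ideal $I$ is \emph{compatible} if $\varphi(I)\subseteq I$. Compatible ideals are radical, and are closed under sums and intersections. Let $\mathbf{x}$ be the product of all the variables. The $p^{-1}$-linear map $\Tr$ sends a monomial $\mu$ to $(\mu\mathbf{x})^{1/p}/\mathbf{x}$ if $\mu\mathbf{x}$ is a $p$-th power, and to $0$ otherwise.

Let $\delta_j$ denote the upper left $j\times j$ minor, and define
\[
F=\prod_{j=1}^q\trace\Lambda^j(X_n\cdots X_1)\cdot\prod_{\alpha=1}^n\prod_{j=1}^{q-1}\delta_j(X_\alpha).
\]
This is modeled on the polynomial used for one matrix in \cite{MvdK}. The use of initial terms below follows \cite{Knu}, and the use of orders of vanishing follows \cite{LMP}.

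\begin{prop}\label{prop:splitting}
The map $\varphi(f)=\Tr(F^{p-1}f)$ is a splitting, and $I_{u,v}$ is compatible with it whenever $0\le v-u\le n-1$.
\end{prop}
\begin{proof}
Give the $(i,i')$ entry of each matrix the weight $L(i+i')-ii'$, with $L$ large. The unique heaviest term of a minor is its antidiagonal. By the Cauchy--Binet formula, the unique heaviest term of $\trace\Lambda^j(X_n\cdots X_1)$ is the product of the antidiagonals of the lower right $j\times j$ minors of all the $X_\alpha$. So the heaviest term of $F$ is $\pm\mathbf{x}$. Therefore $\mathbf{x}^{p-1}$ has coefficient $1$ in the homogeneous polynomial $F^{p-1}$, which gives $\varphi(1)=1$.

By Lemma \ref{lem:oneproduct}, it suffices to show that each minimal prime $\frakp$ of $I_{u,v}$ is compatible. It defines the closure of a stratum of Observation \ref{obs:strata}. So the regular local ring $(R_\frakp,\frakm)$ has dimension $\gamma=T(q)+\sum\binom{e_\alpha}2$. We have
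\[
\trace\Lambda^j(X_n\cdots X_1)=\trace\Lambda^j(X_{v,u+n}X_{u,v})\in\frakm^j .
\]
For $u\le\alpha<v$, the matrix $X_\alpha$ has rank at most $q-e_\alpha$ modulo $\frakm$, so $\delta_j(X_\alpha)\in\frakm^{(j-q+e_\alpha)_+}$. These exponents sum to $\binom{e_\alpha}2$ over $j<q$. Thus $F\in\frakm^\gamma$. As $\frakm$ has $\gamma$ generators, $F^{p-1}\frakm\subseteq\frakm^{\gamma(p-1)+1}$ lies in the ideal generated by their $p$-th powers. Extending $\Tr$ to $R_\frakp$, we get $\varphi(\frakp)\subseteq\frakm\cap R=\frakp$.
\end{proof}

\begin{thm}\label{thm:radical}
For every $0\le k\le n-1$, the ideal $J_k$ is radical.
\end{thm}
\begin{proof}
A multilinear form has no repeated factor, which settles $k=0$. For $k\ge1$ and positive characteristic, $J_k$ is compatible with $\varphi$ by Observation \ref{obs:equations} and Proposition \ref{prop:splitting}. Finally, $J_k$ is defined over $\bbZ$. A non-zero homogeneous nilpotent of the quotient ring over $\mathbb{Q}$ would remain a non-zero nilpotent modulo all large primes. So the quotient is reduced over $\mathbb{Q}$, hence over every field of characteristic zero.
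\end{proof}

\section{The symmetry group of the Jacobian loci}

In this section $n\ge3$ and $q\ge2$. Otherwise $IMM^n_q$ is a quadric or a monomial. Let $\calS_0$ be the image of $G$ in $GL(V^*)$. Let $D_n$ be the dihedral group generated by the cyclic shift of the matrices and by $(X_1\vvirg X_n)\mapsto(X_n^T\vvirg X_1^T)$. Over $\mathbb{C}$, the stabilizer of $IMM^n_q$ is $\calS=\calS_0\rtimes D_n$ by \cite[Sec.~2]{Ges}. We show that passing to a Jacobian locus creates no symmetries other than scalars.

\begin{thm}\label{thm:symmetry}
For every $0\le k\le n-2$, the group of all $g\in GL(V^*)$ with $g\calW_k=\calW_k$ is $\bbF^*\cdot\calS$.
\end{thm}
\begin{proof}
Elements of $\bbF^*\cdot\calS$ rescale $IMM^n_q$, so they preserve $\calW_k$. Conversely, let $g$ preserve $\calW_k$. By Theorem \ref{thm:radical} it preserves $J_k$, hence its part of degree $n-k$, which is the span of the partials of order $k$. Differentiating further, we see that $g$ preserves $\calW_{n-2}$. This variety is defined by $X_{\alpha+1}X_\alpha=0$ for all $\alpha$, and $X_\alpha\otimes X_\beta=0$ for distinct non-adjacent $\alpha,\beta$.

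If $X_\alpha$ is invertible at a point of $\calW_{n-2}$, then all the other matrices vanish. So $A_\alpha$ is an irreducible component. Any component that is a linear space is stable under $G$ and under rescaling each matrix, so it is a sum of some of the $A_\alpha$. No sum of two of them lies in $\calW_{n-2}$. Hence $g$ permutes the $A_\alpha$. Two indices are adjacent exactly when $\calW_{n-2}\cap(A_\alpha\oplus A_\beta)$ is larger than $A_\alpha\cup A_\beta$, so this permutation is dihedral. After composing with an element of $D_n$, we may assume that $g=(g_\alpha)$ with $g_\alpha\in GL(A_\alpha)$.

Now $YX=0$ if and only if $g_{\alpha+1}(Y)g_\alpha(X)=0$. The space $\{Y:YX=0\}$ determines, and is determined by, the image of $X$, and its dimension is $q(q-\rk X)$. So $g_\alpha$ preserves rank, and it sends matrices with equal images to matrices with equal images. A linear bijection preserving the singular matrices has the form $X\mapsto PXQ$ or $X\mapsto PX^TQ$ \cite{Die}. The second form is excluded by two matrices of rank one with equal images and different kernels. Thus $g_\alpha(X)=P_\alpha XQ_\alpha$.

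Since $YX=0$ implies $YQ_{\alpha+1}P_\alpha X=0$, the matrix $Q_{\alpha+1}P_\alpha$ preserves every line and is scalar. Modulo $\calS_0$, the map $g$ therefore multiplies each $X_\alpha$ by a scalar $\lambda_\alpha$. Such a map lies in $\calS_0$ when $\prod\lambda_\alpha=1$, and hence in $\bbF^*\cdot\calS_0$ in general.
\end{proof}

\begin{prop}\label{prop:torelli}
Suppose that $\bbF$ has characteristic zero and $0\le k\le n-2$. A form $f$ of degree $n$ with multiplicity greater than $k$ at every point of $\calW_k$ is a scalar multiple of $IMM^n_q$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:radical}, the partials of order $k$ of $f$ lie in the span of those of $IMM^n_q$. The same then holds in order $n-2$. Hence no monomial of $f$ has degree at least $2$ in one matrix, and $f\in\bigotimes_\alpha A_\alpha^*\simeq\bigotimes_\alpha(U_\alpha^*\otimes U_\alpha)$. Moreover, every contraction of $f$ to $A_{\alpha-1}^*\otimes A_\alpha^*$ is a combination of entries of $X_\alpha X_{\alpha-1}$. This says that $f$ has $\mathrm{id}_{U_\alpha}$ as a tensor factor. So $f$ is a multiple of $\bigotimes_\alpha\mathrm{id}_{U_\alpha}=IMM^n_q$.
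\end{proof}

\section{The irreducible components of the Jacobian loci}

From now on $1\le k\le n-1$. Following \cite{Ges}, we view a point of $V^*$ as a representation $M$ of the cyclic quiver, with $G$-orbit $\scrO_M$. We begin by recalling some standard facts; see \cite{CB,Sch}.

An \emph{arc} is a real interval $\sigma=[x,x']$ with integer endpoints $x<x'$. It \emph{passes through the vertex} $v\in\bbZ$ if $x<v\le x'$. The representation $E_\sigma$ has one basis vector for each such $v$, placed at the vertex $v\bmod n$. Each basis vector is sent to the next one, and the last is sent to zero. Every nilpotent representation $M$ is a direct sum of representations $E_\sigma$, with arcs unique up to translation by $n\bbZ$. The \emph{arcs of $M$} are all these translates, with multiplicities. So $\rk X_{u,v}$ is the number of arcs through both $u$ and $v$. Each summand also gives one closed arc on the circle $\mathbb{R}/n\bbZ$.

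By Observation \ref{obs:equations}, $\calW_1$ consists of the nilpotent $M\in V^*$ whose arcs have length at most $n-1$. In particular, $\calW_k\subseteq\calW_1$ is a finite union of orbits.

\begin{lemma}\label{lem:cover}
A nilpotent $M\in V^*$ lies in $\calW_k$ if and only if the circle cannot be covered by $k$ or fewer of its arcs.
\end{lemma}
\begin{proof}
For $\alpha<\beta$, we have $X_{\alpha+1,\beta}\ne0$ exactly when $[\alpha,\beta]$ lies in an arc. By Observation \ref{obs:equations}, $M\notin\calW_k$ if and only if some $k$ integer points divide the circle into pieces, each of which lies in an arc. Such points give a cover. Conversely, given an irredundant cover by at most $k$ arcs, take their right endpoints and add further points if necessary.
\end{proof}

Call an ordered pair of arcs $\sigma=[x,x']$, $\tau=[y,y']$ \emph{linked} if $x<y\le x'<y'$. The projective resolution of $E_\sigma$ over the path algebra identifies $\Ext^1(E_\sigma,M)$ with the cokernel of $X_{x+1,x'+1}$. This cokernel has a basis indexed by the arcs $\tau$ of $M$ for which $(\sigma,\tau)$ is linked. Consequently
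\begin{equation}\label{eq:linked}
\codim\scrO_M=\dim\Ext^1(M,M)=\#\{\text{linked pairs of arcs of }M\},
\end{equation}
where pairs are counted up to simultaneous translation by $n\bbZ$. The middle term of the non-split extension given by a linked pair is $E_{\sigma\cup\tau}\oplus E_{\sigma\cap\tau}$, where the second summand is omitted if $\sigma\cap\tau$ is a point.

\begin{thm}\label{thm:components}
The irreducible components of $\calW_k$ are the closures of the orbits of the nilpotent $M\in V^*$ with the following two properties:
\begin{itemize}
\item[(i)] the circle is not covered by $k$ or fewer arcs of $M$;
\item[(ii)] every linked pair of arcs is part of a cover of the circle by $k+1$ arcs of $M$.
\end{itemize}
\end{thm}
\begin{proof}
Property (i) says that $M\in\calW_k$; assume it. The arcs have length less than $n$, so a linked pair $(\sigma,\tau)$ comes from two different summands, and $\dim\Ext^1(E_\sigma,E_\tau)=1$. Let $M_{\sigma\tau}$ be obtained by replacing these summands with their non-split extension. Then $M$ is a proper degeneration of $M_{\sigma\tau}$. Any cover by at most $k$ arcs of $M_{\sigma\tau}$ must use $\sigma\cup\tau$. So by Lemma \ref{lem:cover}, property (ii) says that no $M_{\sigma\tau}$ lies in $\calW_k$. This is clearly necessary for $\overline{\scrO}_M$ to be a component.

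Assume (ii), and let $M\in\overline{\scrO}_N$ with $N\in\calW_k$. Let $\Gamma$ be the quotient of the path algebra by the paths that vanish on $N$. Then $M$ is a $\Gamma$-module, and all $\Gamma$-modules in $V^*$ lie in $\calW_k$ by Observation \ref{obs:equations}. Hence no $M_{\sigma\tau}$ is a $\Gamma$-module, which gives $\Ext^1_\Gamma(M,M)=0$. By Voigt's lemma \cite{Gab}, this vanishing implies that $\scrO_M$ is open in the variety of $\Gamma$-modules. So $\scrO_M=\scrO_N$.
\end{proof}

\section{The singular locus of $\calI mm^n_q$}

We now compute the dimension of $\calW_1$ and find the components that attain it.

\begin{lemma}\label{lem:singbound}
Let $M\in\calW_1$. For $1\le\alpha\le n-1$, let $d_\alpha$ be the number of arcs through the vertex $1$ with right endpoint $\alpha$. Then $\codim\scrO_M\ge2c(n-1,q)$, and equality forces $(d_\alpha)$ to be balanced.
\end{lemma}
\begin{proof}
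Let $d'_\alpha$ be the number of arcs through the vertex $n$ with left endpoint $\alpha$, for $1\le\alpha\le n-1$. Both $(d_\alpha)$ and $(d'_\alpha)$ have sum $q$. Let $\calL$ be the set of linked pairs $(\sigma,\tau)$ such that $\sigma$ passes through $1$ and $\tau$ does not. Let $\calR$ be the set of those such that $\tau$ passes through $n$ and $\sigma$ does not.

An arc through $1$ with right endpoint $\alpha$ is the first member of $q-\rk X_{1,\alpha+1}=d_1+\cdots+d_\alpha$ pairs in $\calL$. So $|\calL|=\sum_{\beta\le\alpha}d_\alpha d_\beta$, and symmetrically $|\calR|=\sum_{\beta\le\alpha}d'_\alpha d'_\beta$.

Every pair in $\calL\cup\calR$ has $\sigma\cap\tau\subseteq[1,n-1]$, so no two of these pairs are translates. If $(\sigma,\tau)\in\calL\cap\calR$, then $(\tau,\sigma+n)$ is also linked. The intersection $\tau\cap(\sigma+n)$ contains $n$ and no other multiple of $n$. These new pairs are therefore translates neither of each other nor of the previous ones. By \eqref{eq:linked},
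\[
\codim\scrO_M\ge|\calL\cup\calR|+|\calL\cap\calR|=|\calL|+|\calR|,
\]
and \eqref{eq:balanced} completes the proof.
\end{proof}

A partition $\pi$ of $\bbZ/n\bbZ$ is \emph{non-crossing} if its blocks, drawn on a circle, have disjoint convex hulls. The number of such partitions with $n-r$ blocks is the Narayana number $\frac1n\binom nr\binom n{r+1}$ \cite{Kre}. Write a block of size $s\ge2$ as $\alpha_1<\cdots<\alpha_s<\alpha_1+n$, put $\alpha_{i+s}=\alpha_i+n$, and attach to it the $s$ arcs $[\alpha_i,\alpha_{i+s-1}]$. They contribute $s-1$ to the dimension at each vertex. Let $M_\pi$ be the representation given by the arcs of all the blocks. Let $\Pi=\bigoplus_{\alpha=1}^nE_{[\alpha,\alpha+n-1]}$, which has dimension $n-1$ at each vertex.

\begin{thm}\label{thm:sing}
Write $q=t(n-1)+r$ with $0\le r\le n-2$. The singular locus of $\calI mm^n_q$ has codimension
\[
2c(n-1,q)=\frac{nq^2+r(n-1-r)}{n-1}
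\]
in $V^*$. Its components of maximal dimension are the orbit closures of $\Pi^{\oplus t}\oplus M_\pi$, where $\pi$ is a non-crossing partition with $n-r$ blocks. There are $\frac1n\binom nr\binom n{r+1}$ of them.
\end{thm}
\begin{proof}
Let $M'$ have dimension $r$ at each vertex and arcs of length at most $n-1$. In $\Pi^{\oplus t}\oplus M'$, an arc $[\alpha,\alpha+n-1]$ is the first member of a linked pair with each arc through $\alpha+n$, and the second member with each arc through $\alpha$. It belongs to no other linked pairs. Hence
\begin{equation}\label{eq:addPi}
\codim\scrO_{\Pi^{\oplus t}\oplus M'}=nt(q+r)+\dim\Ext^1(M',M').
\end{equation}
Note also that $2c(n-1,q)=nt(q+r)+r(r+1)$.

We count the linked pairs of $M_\pi$. A block of size $s$ gives $s(s-1)$ of them. A second block, of size $s'$, lies in a single gap of the first. A pair $(\sigma,\tau)$, with $\sigma$ from the first block and $\tau$ from the second, is linked exactly when $\sigma$ contains the gap in which $\tau$ starts and $\tau$ leaves that gap. This gives $(s-1)(s'-1)$ pairs. The numbers $s-1$ sum to $r$, so the total is $r(r+1)$. By \eqref{eq:addPi} and Lemma \ref{lem:singbound}, the codimension of $\calW_1$ is as stated, and the listed orbits attain it. They are clearly distinct.

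Conversely, let $\scrO_M$ attain it. The sequence $(d_\alpha)$ of Lemma \ref{lem:singbound} is balanced, so the multiplicity $d_{n-1}$ of $[0,n-1]$ is at least $t$. The same holds after rotating the quiver, so $M=\Pi^{\oplus t}\oplus M'$. If $r=0$ we are done. Otherwise, by \eqref{eq:addPi}, $M'$ gives a component of maximal dimension for matrices of size $r$. Apply Lemma \ref{lem:singbound} to $M'$ and its rotations. Since $r<n-1$, we get $d_1\le1$, so at most one arc ends at each integer. As the dimension vector is constant, equally many arcs start there.

The arcs of $M'$ therefore form disjoint cycles on $\bbZ/n\bbZ$. Join the endpoints of each arc by a chord. Two crossing chords would give a linked pair that does not cover the circle, contradicting Theorem \ref{thm:components}. So the cycles, together with singletons, form a non-crossing partition $\pi$, and each cycle visits its block in cyclic order or in reverse cyclic order. For a block of size at least $3$ the first option is impossible, since two consecutive arcs would be linked without covering the circle. Hence $M'=M_\pi$, and $\pi$ has $n-r$ blocks.
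\end{proof}

\section{The higher Jacobian loci of $\calI mm^n_q$}

Throughout this section $2\le k\le n-1$. Put $K=k+1$ and $m_i=\lfloor(n+i)/K\rfloor$ for $0\le i\le k$. The $m_i$ are balanced and have sum $n$.

\begin{obser}\label{obs:product}
For $v_0<\cdots<v_K=v_0+n$, call
\[
\{X\in V^*:X_{v_i,v_{i+1}}=0\text{ for }0\le i\le k\}
\]
a \emph{product locus}. Any $k$ matrices miss one of these $K$ products, so a product locus lies in $\calW_k$ by Observation \ref{obs:equations}. Its codimension is $\sum_ic(v_{i+1}-v_i,q)$. By convexity, the least possible value is $\sum_ic(m_i,q)$.
\end{obser}

In general $\calW_k$ has components lying in no product locus, and we have to show that they are no larger. We will encode an orbit by a periodic word, and shorten the word by an operation that lowers $q$.

A \emph{word} $w$ is a sequence of finite, possibly empty, strings $w_\alpha$ of positive integers, with $w_{\alpha+n}=w_\alpha$ for all $\alpha\in\bbZ$. We concatenate the strings and write $w(x)$ for the letter in position $x$. Put $w[u,v)=w_u\cdots w_{v-1}$. A \emph{$q$-chain} is a sequence of positions $x_1<\cdots<x_q$ with $w(x_t)\ge t$; we call $t$ the \emph{level} of $x_t$. Let $h(u)$ be the least $v$ such that $w[u,v)$ contains a $q$-chain. It can be found greedily, by always taking the first available position. The word is \emph{$q$-admissible} if $h$ is finite and its $k$-th iterate satisfies $h^k(u)<u+n$ for all $u$. Every word is $0$-admissible. Letters larger than $q$ are allowed.

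\begin{lemma}\label{lem:word}
For every $M\in\calW_k$ there is a $q$-admissible word such that $h(u)$ is the least $v$ with $X_{u,v}=0$, and
\[
\codim\scrO_M=\sum_xw(x)+\sum_{\alpha=1}^n\binom{e_\alpha}2 .
\]
Here $x$ runs over one period and $e_\alpha$ is the length of $w_\alpha$.
\end{lemma}
\begin{proof}
Order the arcs by decreasing left endpoint, and then by increasing right endpoint. Break the remaining ties periodically. At each vertex, number the arcs through it from $1$ to $q$ in this order. Let $w_\alpha$ list increasingly the numbers, at the vertex $\alpha$, of the arcs with right endpoint $\alpha$. There are also exactly $e_\alpha$ arcs with left endpoint $\alpha$.

Suppose that $\sigma$ gives the $t$-th letter $\ell$ of $w_\alpha$. Then $(\sigma,\tau)$ is linked when $\tau$ is one of the $e_\alpha$ arcs starting at $\alpha$, or one of the $\ell-t$ arcs through $\alpha$ and $\alpha+1$ that precede $\sigma$, and in no other case. Summing $e_\alpha+\ell-t$ gives the formula, by \eqref{eq:linked}.

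Fix $u$, and put $z_v=q-\rk X_{u,v}$. The arcs through $v$ but not through $u$ are those numbered $1\vvirg z_v$. So $z_{v+1}-z_v$ is the number of letters of $w_v$ exceeding $z_v$. Since $w_v$ is strictly increasing, these are the letters that the greedy procedure appends to a chain of length $z_v$. This proves the description of $h$.

Finally, $X_{u,h(u)-1}\ne0$, so $[u-1,h(u)-1]$ lies in an arc. If $h^k(u)\ge u+n$, then $k$ such arcs would cover the circle, contradicting Lemma \ref{lem:cover}.
\end{proof}

Let $w$ be $q$-admissible, with $N$ letters in a period and $N(u,v)$ letters in $w[u,v)$. For $0\le s\le q+1$ define, summing over a period,
\[
\Omega_s=\sum_x(w(x)-s)_+,\qquad Y_s=\Omega_s-K\,T(q-s).
\]
We measure in two ways how far a period is from having $K$ groups of $q$ letters:
\[
D=Kq-N,\qquad
\Delta=\min_{v_0\le\cdots\le v_K=v_0+n}\ \sum_{i=0}^k\bigl(q-N(v_i,v_{i+1})\bigr)_+ .
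\]
Clearly $D\le\Delta$. We aim to show that $Y_0$ is large when $D$ or $\Delta$ is large.

Suppose $q\ge1$. The map $h$ is non-decreasing, commutes with translation by $n$, and satisfies $h(u)>u$. As in the classical theory of rotation numbers, consider the integers whose class modulo $n$ is periodic under $h$, and list them increasingly as $(u_j)_{j\in\bbZ}$. The map $h$ restricts to an increasing bijection of this set. So there are $a,b\ge1$ with
\begin{equation}\label{eq:rotation}
h(u_j)=u_{j+a},\qquad u_{j+b}=u_j+n,\qquad ka+1\le b\le n,
\end{equation}
where $ka<b$ follows from admissibility.

\begin{lemma}\label{lem:peel}
We have $a\le q$. Put $q'=q-a$. There is a $q'$-admissible word $w'$ whose invariants, marked by primes, satisfy the following.
\begin{itemize}
\item[(i)] $N'=N-b$ and $aN'\ge bq'$.
\item[(ii)] If $0\le s\le q$ and $d=q-s$, then $\Omega_s\ge\Omega'_{s+1}+bd+b(d-a)_+$.
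\item[(iii)] If $b\ge Ka$, then $\Delta=0$. If $b<Ka$, then $a\ge2$ and $\Delta\le\Delta'+a-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C_j$ be the greedy $q$-chain in $w[u_j,u_{j+a})$, with positions $x_{j,1}<\cdots<x_{j,q}$. Greediness gives $x_{j,t}\le x_{j+1,t}$. Equality at one level would persist to level $q$, which is impossible because $h(u_j)\ne h(u_{j+1})$. So all these inequalities are strict. It follows that, at a position shared by several chains, \emph{earlier chains have strictly higher levels}. If $\nu(x)$ is the number of chains containing $x$, then $\nu(x)\le w(x)$. Also $\nu(x)\le a$, since $x$ lies in exactly $a$ of the strings $w[u_j,u_{j+a})$.

Call the positions $x_{j,q}$ \emph{terminal}. The position $x_{j,q}$ lies in $w_{u_{j+a}-1}$. So the number of terminal positions in $w[u,v)$ is the number of $j$ with $u<u_j\le v$. In particular there are $a$ of them in $w[u_j,u_{j+a})$, the last being $x_{j,q}$. Their letters are at least $q$, so they all lie on the greedy chain $C_j$. Thus $a\le q$.

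Define $w'$ by deleting the terminal positions and setting
\[
w'(x)=w(x)+1-\nu(x)
\]
at the others. We claim that the non-terminal positions of $C_j$ form a $q'$-chain of $w'$. Let $x=x_{j,t}$ be one of them, preceded on $C_j$ by $i$ terminal positions. Suppose that $x$ lies on $\nu_-$ earlier chains and $\nu_+$ later chains. The earlier chains have distinct levels above $t$, so $w(x)\ge t+\nu_-$. For each later chain $C_{j'}$ through $x$, the terminal position in $w_{u_{j'}-1}$ lies on $C_j$ before $x$, so $\nu_+\le i$. Therefore $w'(x)=w(x)-\nu_--\nu_+\ge t-i$, as claimed.

If $q'\ge1$, we obtain $h'(u_j)\le u_{j+a}$. For $u_{j-1}<u\le u_j$ this gives $(h')^k(u)\le u_{j+ka}\le u_{j-1}+n<u+n$. So $w'$ is $q'$-admissible. Each $w'[u_j,u_{j+a})$ has at least $q'$ letters, and summing over $b$ consecutive values of $j$ proves (i).

For (ii), let $\nu_s(x)$ count the chains containing $x$ at a level greater than $s$. Its sum over a period is $bd$. The levels at $x$ are distinct and at most $\min(w(x),q)$. At a non-terminal position we therefore have
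\[
(w(x)-s)_+-(w'(x)-s-1)_+=\min\bigl(\nu(x),(w(x)-s)_+\bigr)\ge\nu_s(x).
\]
At a terminal position, $\nu_s(x)\le\min(a,d)$ gives $(w(x)-s)_+\ge d\ge\nu_s(x)+(d-a)_+$. Summing proves (ii).

For (iii), if $b\ge Ka$ we take $v_i=u_{ia}$ for $i\le k$ and find $\Delta=0$. Suppose $b<Ka$. By \eqref{eq:rotation}, $1\le Ka-b\le a-1$. Choose $(v_i)$ attaining $\Delta'$, extend it by $v_{i+K}=v_i+n$, and let $\theta_i$ be the number of terminal positions in $w[v_i,v_{i+1})$. We can arrange that all $\theta_i\le a$, as follows.

If $\theta_i>a$, replace $v_i$ by the least $u_j>v_i$. The $i$-th interval still contains $w'[u_j,u_{j+a})$, so it has at least $q'$ letters of $w'$, while the preceding interval grows. The choice therefore still attains $\Delta'$, and one unit has moved from $\theta_i$ to $\theta_{i-1}$. Since $\sum\theta_i=b<Ka$, we can keep moving this unit until it reaches an interval that had fewer than $a$ terminal positions. This lowers $\sum(\theta_i-a)_+$, so the process ends.

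Now $(q-N(v_i,v_{i+1}))_+\le(q'-N'(v_i,v_{i+1}))_++a-\theta_i$ for each $i$. Summing gives $\Delta\le\Delta'+Ka-b\le\Delta'+a-1$.
\end{proof}

\begin{prop}\label{prop:excess}
Let $w$ be $q$-admissible, let $0\le s\le q$, and put $d=q-s$.
\begin{itemize}
\item[(i)] $Y_s\ge0$. If $q\ge1$ and $Y_0=0$, then $(a,b)=(1,K)$.
\item[(ii)] $2Y_s\ge(k-1)(d-1)\min\bigl(\Delta,\frac{d+1}3\bigr)$, with strict inequality if $d\ge2$ and $\Delta>0$.
\item[(iii)] If $D>0$, then $2Y_0>(k-1)(q-1)D$.
\end{itemize}
\end{prop}
\begin{proof}
We use induction on $q$. The case $q=0$ is immediate, and $Y_{q+1}=\Omega_{q+1}\ge0$ always. Let $q\ge1$ and take $w'$ from Lemma \ref{lem:peel}.

Suppose $d\ge a$. Since $2T(d)-2T(d-a-1)=(a+1)(2d-a)$, part (ii) of that lemma and $b\ge ka+1$ give
\begin{equation}\label{eq:step}
2Y_s-2Y'_{s+1}\ge\bigl(2b-K(a+1)\bigr)(2d-a)\ge(k-1)(a-1)(2d-a).
\end{equation}
If instead $d\le a$, then $b\ge kd+1$, and the same part gives
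\begin{equation}\label{eq:base}
2Y_s\ge2bd-Kd(d+1)\ge(k-1)d(d-1).
\end{equation}
So $Y_s\ge0$. The factor $2b-K(a+1)=(k-1)(a-1)+2(b-ka-1)$ vanishes only for $(a,b)=(1,K)$. This proves (i).

For (ii) we may assume $d\ge2$ and $\Delta>0$, so that $a\ge2$. If $d\le a$, use \eqref{eq:base}. Otherwise put
\[
y=\min\Bigl(\Delta,\frac{d+1}3\Bigr),\qquad y'=\min\Bigl(\Delta',\frac{d-a}3\Bigr).
\]
Since $\Delta\le\Delta'+a-1$ and $(a+1)/3\le a-1$, we have $y\le y'+a-1$ and $(a+1)y'\le(a-1)(d-a)$. By \eqref{eq:step} and induction,
\begin{align*}
\frac{2Y_s}{k-1}&\ge(d-a-2)y'+(a-1)(2d-a)\\
&=(d-1)(y'+a-1)+(a-1)(d-a+1)-(a+1)y'>(d-1)y .
\end{align*}

For (iii), $\Delta\ge D>0$ gives $a\ge2$. Moreover $D=D'+Ka-b\le D'+a-1$. If $D'\le0$, the claim follows from \eqref{eq:step}, because $2q-a>q-1$. Suppose $D'>0$. All letters are positive, so $Y'_1=Y'_0+D'\ge Y'_0$. Lemma \ref{lem:peel}(i) gives $aD'\le(Ka-b)q'\le(a-1)q'$. By \eqref{eq:step} and induction,
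\begin{align*}
\frac{2Y_0}{k-1}&\ge(q'-1)D'+(a-1)(2q'+a)\\
&=(q-1)(D'+a-1)+(a-1)(q'+1)-aD'>(q-1)D .\qedhere
\end{align*}
\end{proof}

Put $B^*=\sum_iB(m_i,q)$. By Lemma \ref{lem:word}, the word of $M\in\calW_k$ satisfies
\begin{equation}\label{eq:compare}
\codim\scrO_M-\sum_ic(m_i,q)=Y_0+\sum_\alpha\binom{e_\alpha}2-B^* .
\end{equation}
A shortage of letters may make $\sum\binom{e_\alpha}2$ smaller than $B^*$. The next lemma shows that $Y_0$ more than compensates.

\begin{lemma}\label{lem:compensate}
Let $w$ be $q$-admissible with $\Delta>0$, and suppose $n\ge2K$. Then $Y_0+\sum_\alpha\binom{e_\alpha}2>B^*$.
\end{lemma}
\begin{proof}
Here $q\ge a\ge2$, and all $m_i\ge2$.

\emph{Case 1: $\Delta\le(q+1)/3$.} Choose $(v_i)$ attaining $\Delta$, and put $n_i=v_{i+1}-v_i$ and $r_i=(q-N(v_i,v_{i+1}))_+$. As $\Delta<q$, all $n_i\ge1$. By Proposition \ref{prop:excess}(ii) and \eqref{eq:balanced},
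\[
Y_0+\sum_\alpha\binom{e_\alpha}2>\sum_i\Bigl(B(n_i,q-r_i)+\frac{q-1}2\,r_i\Bigr).
\]
If $n_i\ge2$, the $i$-th summand is at least $B(n_i,q)$, because $\lfloor x/n_i\rfloor\le(q-1)/2$ for $x<q$. If $n_i=1$, it equals
\[
\frac{q^2-r_i(q-r_i)-q}2\ge\frac{\lceil3q^2/4\rceil-q}2\ge2B(2,q)-B(3,q).
\]
Indeed, $2B(m,q)+q=\lceil q^2/m\rceil$ for $m=2,3$, so the last inequality reads $\lceil3q^2/4\rceil\ge2\lceil q^2/2\rceil-\lceil q^2/3\rceil$. This is $3\ge2$ for $q=2$ and $7\ge7$ for $q=3$. For $q\ge4$ it follows from $3q^2/4\ge2q^2/3+1$.

Define $f(m)=B(m,q)$ for $m\ge2$, and $f(1)=2f(2)-f(3)$. This function is convex on the positive integers. Hence our sum is at least $\sum f(n_i)\ge\sum f(m_i)=B^*$.

\emph{Case 2: $\Delta>(q+1)/3$.} Put $H=\max(D,(q+1)/3)$. Proposition \ref{prop:excess} gives $Y_0>(k-1)(q-1)H/2$, and $\sum\binom{e_\alpha}2\ge B(n,N)$. So it suffices to show that
\begin{equation}\label{eq:gap}
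B^*-B(n,N)=\sum_{t\ge1}\Bigl(\sum_i(q-tm_i)_+-(Kq-D-tn)_+\Bigr)
\end{equation}
is at most $(k-1)(q-1)H/2$. If $tm_i\le q$ for all $i$, then the $t$-th term is at most $D\le H$. Let $m=m_0\ge2$. If all $m_i$ equal $m$, only the terms with $t\le(q-1)/m$ can be positive, and we are done.

Otherwise at most $k$ of the $m_i$ equal $m$, and the others equal $m+1$. Put $t_0=\lfloor q/(m+1)\rfloor$ and $z=q-mt_0\ge1$. Splitting the sum at $t_0$ bounds \eqref{eq:gap} by $t_0H+kB(m,z)$. We claim that
\[
B(m,z)\le\frac{(z-1)(q+1)}{12}\le\frac{(z-1)H}4 .
\]
For $m=2$ this follows from $B(2,z)\le(z-1)^2/4$ and $z-1\le(q+1)/3$. For $m\ge3$, the sum $\sum_t(z-tm)_+$ has at most $(z-1)/3$ non-zero terms, each at most $z-m\le t_0\le q/4$. This proves the claim. Since $k\ge2$ and $2t_0+z\le q$, we conclude that
\[
t_0H+kB(m,z)\le\frac{k-1}2\,H\,(2t_0+z-1)\le\frac{(k-1)(q-1)H}2 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:higher}
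For $2\le k\le n-1$,
\[
\codim\calW_k=\sum_{i=0}^kc\Bigl(\Bigl\lfloor\frac{n+i}{k+1}\Bigr\rfloor,q\Bigr).
\]
The components of maximal dimension are the components of product loci that have this codimension, together with the following ones when $(n,k)=(5,2)$ and $q\ge2$. They are the closures of the orbits on which $X_{\alpha+1}X_\alpha=0$ for all $\alpha$, and the ranks of the five matrices are
\begin{itemize}
\item[$\cdot$] $(\ell,\ell,\ell,\ell,\ell)$, if $q=2\ell$;
\item[$\cdot$] one of the five rotations of $(\ell,\ell+1,\ell,\ell+1,\ell)$, if $q=2\ell+1$.
\end{itemize}
\end{thm}
\begin{proof}
By Observation \ref{obs:product}, it suffices to show that \eqref{eq:compare} is non-negative for every $M\in\calW_k$, and to examine when it vanishes. Take the word of $M$ given by Lemma \ref{lem:word}.

If $\Delta=0$, a period splits into $K$ groups of strings, each with at least $q$ letters. Then $\sum\binom{e_\alpha}2\ge B^*$ by \eqref{eq:balanced} and convexity. By Proposition \ref{prop:excess}(i), the difference \eqref{eq:compare} is non-negative, and it can vanish only if $(a,b)=(1,K)$. In that case $X_{u_j,u_{j+1}}=0$ for all $j$, so $M$ lies in a product locus.

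If $\Delta>0$ and $n\ge2K$, the difference is positive by Lemma \ref{lem:compensate}.

In the remaining case $a\ge2$ and $n<2K$, so \eqref{eq:rotation} forces $a=2$ and $b=n=2k+1$. Then $X_{\alpha+1}X_\alpha=0$ for all $\alpha$, and all arcs have length $1$ or $2$. The arc $[\alpha-1,\alpha+1]$ has multiplicity $\rho_\alpha=\rk X_\alpha$, and $[\alpha-1,\alpha]$ has multiplicity $s_\alpha=q-\rho_{\alpha-1}-\rho_\alpha$. By \eqref{eq:linked},
\[
\codim\scrO_M=\sum_\alpha\bigl((q-\rho_\alpha)^2+\rho_{\alpha-1}\rho_\alpha\bigr)=\frac12\Bigl(nq^2+\sum_\alpha s_\alpha^2\Bigr).
\]
Let $\varepsilon=q\bmod2$. As $n$ is odd, $\sum s_\alpha\equiv q\pmod2$, so $\sum s_\alpha^2\ge\varepsilon$. On the other hand, $\sum_ic(m_i,q)=q^2+k(3q^2+\varepsilon)/4$. So \eqref{eq:compare} equals
\[
\frac{(k-2)(q^2-\varepsilon)}4+\frac12\Bigl(\sum_\alpha s_\alpha^2-\varepsilon\Bigr)\ge0 .
\]
Since $q\ge a=2$, it vanishes exactly when $k=2$ and $\sum s_\alpha^2=\varepsilon$. Solving for the $\rho_\alpha$ gives the listed ranks. These orbits do lie in $\calW_2$, because two arcs of length at most $2$ cannot cover a circle of length $5$. They lie in no product locus, because for $(n,k)=(5,2)$ one of the matrices vanishes on every product locus.
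\end{proof}

\subsection*{Examples}
For $n=3$, Theorem \ref{thm:sing} gives $\dim\calW_1=\lfloor3q^2/2\rfloor$. For $q=2$ and $n\ge4$, it gives codimension $6$, attained by $\frac1n\binom n2\binom n3=\binom n3+2\binom n4$ components. For $k=n-2$ and $n\ge4$, Theorem \ref{thm:higher} gives $\dim\calW_{n-2}=\lfloor5q^2/4\rfloor$. These agree with the values found in \cite{Ges}.

For $n=7$ and $q=3$, the loci $\calW_1\vvirg\calW_6$ have codimensions $12,20,30,41,52,63$. Finally, $c(m,q)=\binom{q+1}2$ for $m\ge q$. So $\codim\calW_1=q(q+1)$ whenever $n>q$, and for every $k\ge1$ we have $\codim\calW_k=(k+1)\binom{q+1}2$ whenever $n\ge(k+1)q$.

\begin{thebibliography}{MvdK92}

\bibitem[BK05]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[CGZ26]{CGZ} C.-Y.~Chang, F.~Gesmundo, and J.~Zuiddam, \emph{Border subrank of higher order tensors and algebras}, arXiv:2604.19872.

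\bibitem[CB92]{CB} W.~Crawley-Boevey, \emph{Lectures on representations of quivers}, Oxford, 1992.

\bibitem[Die49]{Die} J.~Dieudonn\'e, \emph{Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables}, Arch. Math. 1 (1949), 282--287.

\bibitem[Gab75]{Gab} P.~Gabriel, \emph{Finite representation type is open}, Lecture Notes in Math. 488, Springer, 1975, 132--155.

\bibitem[Ges16]{Ges} F.~Gesmundo, \emph{Geometric aspects of Iterated Matrix Multiplication}, J. Algebra 461 (2016), 42--64; arXiv:1512.00766.

\bibitem[Knu09]{Knu} A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem[Kre72]{Kre} G.~Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. 1 (1972), 333--350.

\bibitem[LM98]{LM} V.~Lakshmibai and P.~Magyar, \emph{Degeneracy schemes, quiver schemes, and Schubert varieties}, Int. Math. Res. Not. (1998), no.~12, 627--640.

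\bibitem[LMP98]{LMP} V.~Lakshmibai, V.~B.~Mehta, and A.~J.~Parameswaran, \emph{Frobenius splittings and blow-ups}, J. Algebra 208 (1998), 101--128.

\bibitem[MvdK92]{MvdK} V.~B.~Mehta and W.~van der Kallen, \emph{A simultaneous Frobenius splitting for closures of conjugacy classes of nilpotent matrices}, Compositio Math. 84 (1992), 211--221.

\bibitem[MNS20]{MNS} J.~Murthy, V.~Nair, and C.~Saha, \emph{Randomized polynomial-time equivalence between determinant and trace-IMM equivalence tests}, arXiv:2006.08272.

\bibitem[PLR24]{PLR} S.~Pepin Lehalleur and R.~Rim\'anyi, \emph{Geometry of the fibers of the multiplication map of deep linear neural networks}, arXiv:2411.19920.

\bibitem[Ram85]{Ram} A.~Ramanathan, \emph{Schubert varieties are arithmetically Cohen--Macaulay}, Invent. Math. 80 (1985), 283--294.

\bibitem[Sch06]{Sch} O.~Schiffmann, \emph{Lectures on Hall algebras}, arXiv:math/0611617.

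\end{thebibliography}

\end{document}
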